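# A short proof of Bayart's theorem on separately summing multilinear maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayart determined how summability of a multilinear map in each variable, or in each block of variables, implies multiple summability when the range has cotype $q$. We give a one-page proof of a single inequality that contains his three block theorems. Besides cotype, it uses only the inequalities of Hölder, Minkowski and Jensen. We also prove the optimality of the exponents with two explicit maps, the pointwise product and the tensor product.

## 1. Introduction

Banach spaces are real or complex, and $[N]=\{1,\dots,N\}$. Summing exponents lie in $[1,\infty)$. We write $1/p^*=1-1/p$ and set $0^0=1$. For a finite sequence $x=(x_h)$ in a Banach space, let
$$w_p(x)=\sup_{\|\varphi\|\le1}\Big(\sum_h|\varphi(x_h)|^p\Big)^{1/p}.$$
An $m$-linear map $T:X_1\times\dots\times X_m\to Y$ is *multiple $(s,\mathbf p)$-summing*, where $\mathbf p=(p_1,\dots,p_m)$, if there is a constant $K$ such that
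$$\Big(\sum_{i\in[N]^m}\|T(x^1_{i_1},\dots,x^m_{i_m})\|^s\Big)^{1/s}\le K\prod_{j=1}^m w_{p_j}(x^j)$$
for all $N$ and all $x^j\in X_j^N$. The least such $K$ is $\pi_{s,\mathbf p}(T)$. We write $(s,p)$ when all $p_j$ equal $p$. The map is *separately $(r,p)$-summing* if fixing any $m-1$ variables gives an $(r,p)$-summing linear operator.

Throughout, $Y$ has cotype $q\in[2,\infty)$. That is, for independent random signs $\varepsilon_h$,
$$\Big(\sum_h\|y_h\|^q\Big)^{1/q}\le\kappa\,\mathbb E\Big\|\sum_h\varepsilon_hy_h\Big\|.$$
By Kahane's inequality, the choice of moment in this definition affects only $\kappa$.

**Theorem 1** (Bayart [1, Theorems 1.1 and 7.1]). *Let $T$ be separately $(r,p)$-summing, let $t\ge p$, and suppose that*
$$\sigma:=\frac1r+\frac1{p^*}-\frac m{t^*}>0 .$$
*Then $T$ is multiple $(s,t)$-summing, where*
$$\frac1s=\frac\sigma m+\frac{m-1}{mq}\quad\text{if }\sigma>\frac1q,\qquad\qquad \frac1s=\sigma\quad\text{if }\sigma\le\frac1q .$$
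*These exponents are optimal when $q=2$ and $p=t\le2$.*

As in [1, Theorem 7.1], optimality refers to the nondegenerate range $1/p-1/2\le1/r\le1/p$. Above it, only the zero operator is $(r,p)$-summing. At its lower end, every operator into a cotype 2 space already is.

### Previous work

The scalar case goes back to Bohnenblust–Hille, Hardy–Littlewood and Praciano-Pereira. Dimant and Sevilla-Peris [5] completed it and gave vector-valued versions. The case $p=t=1$ is due to Defant, Popa and Schwarting [2], with improvements and simplifications in [3, 4].

To my knowledge, Bayart's is the only existing proof of the general case. He deduces Theorem 1 from three theorems on blocks of variables [1, Theorems 2.1–2.3]. After the usual cotype estimate, their proofs use:

1. a coefficient inequality for positive forms, obtained from Schep's factorization theorem;
2. an abstract two-block Hardy–Littlewood lemma;
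3. an induction on the number of blocks;
4. the Blei-type mixed-norm inequality of [3];
5. a separate argument for $s\ge q$, based on the cotype of $\ell_r(Y)$.

His optimality statement is imported from sharp vector-valued Hardy–Littlewood inequalities (see [5, 6]), whose sharpness rests in part on random multilinear forms.

### What is new

We use none of these five ingredients. Let $C_1,\dots,C_n$ be a partition of $[m]$, and fix exponents $r_1,\dots,r_n$ and $p_1,\dots,p_m$. Our hypothesis is the following.

> **(H)** For each $k$ and each $z=(z^j)_{j\notin C_k}$, the map $T(\cdot,z)$ of the variables in $C_k$ is multiple $(r_k,(p_j)_{j\in C_k})$-summing.

Let $M_k$ be the supremum of these summing norms over $\|z^j\|\le1$. It is finite (see §2). Put
$$d_k=\sum_{j\in C_k}\frac1{p_j^*},\qquad \delta_k=\frac1{r_k}+d_k-\frac1q .$$

**Theorem 2.** *Assume (H). Choose any $\lambda_1,\dots,\lambda_n\ge0$ with sum $1$, and put*
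$$c_k=\lambda_k\delta_k-d_k,\qquad c=\max(0,c_1,\dots,c_n),\qquad \frac1s=\frac1q+c-\sum_{k=1}^n(c-c_k).$$
*If $1/s>0$, then*
$$\pi_{s,\mathbf p}(T)\le\prod_{k=1}^nK_k^{\lambda_k},\qquad\text{where }K_k=\kappa^{m-|C_k|}M_k .$$

The summability statement of Theorem 1 and Bayart's three block theorems each follow by choosing $\lambda$ (§4). One family of side conditions in his block theorems turns out to be unnecessary. In §5 we prove optimality directly, and in a larger range: for every $t\ge p$ when $q=2$, and for every $q$ when $t^*\ge q$ or $\sigma\le1/q$.

The proof normalizes the array $\|T(x^1_{i_1},\dots,x^m_{i_m})\|^s$ to a probability measure and uses its marginals as weights. This device has precedents. Pellegrino and Teixeira [7, Lemma 3.2] rescale by such marginals, and then cancel entropy terms, to compare the Hardy–Littlewood and Bohnenblust–Hille constants of scalar polynomials; see also [8]. It is related to the duality between Hölder-type inequalities and subadditivity of entropy [9, 10]. The contribution here is that one such choice of weights proves the whole vector-valued block theorem, in all ranges at once.

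## 2. Standard facts

**Weights.** If $\nu$ is a probability vector and $p\le t$, Hölder's inequality gives
$$w_p\big((\nu(h)^{1/p-1/t}x_h)_h\big)\le w_t(x).\tag{1}$$
In particular, $\|\sum_h\pm\nu(h)^{1/t^*}x_h\|\le w_t(x)$ for every choice of signs.

**Iterated cotype.** Let $S$ be an $l$-linear map into $Y$, and let $z^j=\sum_h\varepsilon^j_hy^j_h$ with all signs independent. Then
$$\Big(\sum_{\beta\in[N]^l}\|S(y^1_{\beta_1},\dots,y^l_{\beta_l})\|^q\Big)^{1/q}\le\kappa^l\,\mathbb E\|S(z^1,\dots,z^l)\|.\tag{2}$$
Indeed, apply cotype in the last index, move the expectation outside the remaining $\ell_q$-norm by Minkowski's inequality, and repeat.

**Linear inclusion** [11, Theorem 10.4]. If $U$ is linear, $p\le t$ and $1/\rho=1/r-1/p+1/t>0$, then $\pi_{\rho,t}(U)\le\pi_{r,p}(U)$. The remark at the end of §3 includes a proof.

**Finiteness of $M_k$.** Under (H), $T$ is separately continuous. Consider the maps $z\mapsto(T(x_\alpha,z))_\alpha\in\ell_{r_k}(Y)$, one for each choice of finite sequences $x^j$, $j\in C_k$, with $w_{p_j}(x^j)\le1$. Here $x_\alpha=(x^j_{\alpha_j})_{j\in C_k}$. These maps are multilinear and separately continuous, and (H) says that they are pointwise bounded. The Banach–Steinhaus theorem, applied one variable at a time, gives $M_k<\infty$.

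## 3. Proof of Theorem 2

Fix $x^j\in X_j^N$ with $w_{p_j}(x^j)\le1$. Put
$$a(i)=\|T(x^1_{i_1},\dots,x^m_{i_m})\|,\qquad A=\Big(\sum_i a(i)^s\Big)^{1/s}.$$
We must bound $A$, and may assume $A>0$. Then $\mu=(a/A)^s$ is a probability measure on $[N]^m$.

Let $\nu_j$ be its marginal on the $j$-th coordinate, and $\mu_k$ its marginal on the coordinates in $C_k$. We also regard these marginals as functions of $i$. On the support $\Omega$ of $\mu$,
$$0<\mu\le\mu_k\le\nu_j\qquad(j\in C_k).\tag{3}$$
Define on $\Omega$
$$F_k=\mu^{1/s-1/q}\,\mu_k^{-\delta_k}\prod_{l=1}^n\mu_l^{d_l}.$$

**Step 1: $A\int F_k\,d\mu\le K_k$ for each $k$.**

For $j\notin C_k$, put $y^j_h=\nu_j(h)^{1/p_j^*}x^j_h$ and $z^j=\sum_h\varepsilon_h^jy^j_h$. By (1), $\|z^j\|\le1$.

Write $i=(\alpha,\beta)$, where $\alpha$ lists the coordinates in $C_k$ and $\beta$ the others. By multilinearity and (3), on $\Omega$ we have
$$\|T(x_\alpha,y_\beta)\|=a\prod_{j\notin C_k}\nu_j^{1/p_j^*}\ \ge\ A\,\mu^{1/s}\prod_{l\ne k}\mu_l^{d_l}.$$
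Since $d_k-\delta_k=1/r_k^*-1/q^*$, this gives the first line of
$$\begin{aligned}
A\int F_k\,d\mu
&\le\sum_{(\alpha,\beta)\in\Omega}\mu_k(\alpha)^{1/r_k^*}\Big(\frac{\mu(\alpha,\beta)}{\mu_k(\alpha)}\Big)^{1/q^*}\|T(x_\alpha,y_\beta)\|\\
&\le\sum_\alpha\mu_k(\alpha)^{1/r_k^*}\Big(\sum_\beta\|T(x_\alpha,y_\beta)\|^q\Big)^{1/q}\\
&\le\kappa^{m-|C_k|}\,\mathbb E\sum_\alpha\mu_k(\alpha)^{1/r_k^*}\|T(x_\alpha,z)\|\\
&\le\kappa^{m-|C_k|}\,\mathbb E\Big(\sum_\alpha\|T(x_\alpha,z)\|^{r_k}\Big)^{1/r_k}\ \le\ K_k .
\end{aligned}$$
The second and fourth lines use Hölder's inequality, since $\mu(\alpha,\cdot)/\mu_k(\alpha)$ and $\mu_k$ are probability vectors. The third line is (2). The last bound is the definition of $M_k$.

**Step 2: $\int\prod_kF_k^{\lambda_k}\,d\mu\ge1$.**

Put $G=\mu_1\cdots\mu_n/\mu$ on $\Omega$. By the definitions of $c_k$ and $s$, and then by (3) and $c\ge c_k$,
$$\prod_kF_k^{\lambda_k}=\mu^{1/s-1/q}\prod_k\mu_k^{-c_k}=G^{-c}\prod_k\Big(\frac{\mu_k}{\mu}\Big)^{c-c_k}\ge G^{-c}.$$
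The product $\mu_1\cdots\mu_n$ is a probability measure on $[N]^m$, so $\int G\,d\mu\le1$. As $c\ge0$, Jensen's inequality gives
$$\int G^{-c}\,d\mu\ge\Big(\int G\,d\mu\Big)^{-c}\ge1.$$

**Conclusion.** By Step 2, Hölder's inequality and Step 1,
$$A\le A\int\prod_kF_k^{\lambda_k}\,d\mu\le\prod_k\Big(A\int F_k\,d\mu\Big)^{\lambda_k}\le\prod_kK_k^{\lambda_k}.\qquad\blacksquare$$

**Remark.** The same weights prove the multilinear inclusion theorem [1, Theorem 1.2] (see also [12, 13]), for an arbitrary range space. Suppose that $t_j\ge p_j$ and $1/s=1/r-\sum_j(1/p_j-1/t_j)>0$. Given sequences with $w_{t_j}(x^j)\le1$, define $A,\mu,\nu_j$ as above and multiply $x^j_h$ by $\nu_j(h)^{1/p_j-1/t_j}$. Since $\nu_j\ge\mu$, the new array of norms is at least $A\mu^{1/r}$, whose $\ell_r$-norm is $A$. By (1), $\pi_{s,\mathbf t}(T)\le\pi_{r,\mathbf p}(T)$.

## 4. Bayart's theorems

### The summability statement of Theorem 1

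Put
$$\frac1\rho=\frac1r-\frac1p+\frac1t=\sigma+\frac{m-1}{t^*}>0.\tag{4}$$
By linear inclusion, $T$ is separately $(\rho,t)$-summing. Apply Theorem 2 with $C_k=\{k\}$, $r_k=\rho$, $p_k=t$ and $\lambda_k=1/m$. Then
$$d_k=\frac1{t^*},\qquad\delta_k=\frac1r+\frac1{p^*}-\frac1q,\qquad c_k=\frac{\sigma-1/q}{m}.$$
If $\sigma>1/q$, then $c=c_k$ and $1/s=1/q+(\sigma-1/q)/m$. If $\sigma\le1/q$, then $c=0$ and $1/s=1/q+\sum_kc_k=\sigma$. These are the stated exponents. $\blacksquare$

### The three block theorems

Theorem 1 does not need this subsection, which only translates Bayart's notation into ours. In [1], the exponent $p_j$ is constant on each block. We do not need that restriction.

Suppose that all $r_k<q$, so that all $\delta_k>0$. For $J\subset[n]$, put $\Theta_J=\sum_{l\notin J}d_l/\delta_l$. For $k\notin J$, Bayart defines
$$\frac1{\gamma_{k,J}}=\frac1{r_k}-\sum_{l\notin J\cup\{k\}}d_l\,\frac{1-q/r_k-qd_k}{1-q/r_l-qd_l},\qquad \gamma_k=\gamma_{k,\varnothing}.$$
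The fraction in the sum equals $\delta_k/\delta_l$. Hence
$$\frac1{\gamma_{k,J}}=\frac1q+\delta_k(1-\Theta_J).\tag{5}$$

**Corollary 3.** *Under (H), $T$ is multiple $(s,\mathbf p)$-summing in each of the following cases.*

**(a)** *All $r_k<q$, all $\gamma_k\in(0,q)$, and $s=qR/(1+R)$ with $R=\sum_k\gamma_k/(q-\gamma_k)$.*

**(b)** *All $r_k<q$. There are $J\subset[n]$ and $k_0\notin J$ such that $\gamma_{k_0,J}\ge q$ and $\gamma_{k,J\cup\{k_0\}}\in(0,q]$ for all $k\notin J\cup\{k_0\}$. The exponent is given by $1/s=1/\gamma_{k_0,J}-\sum_{l\in J}d_l>0$.*

**(c)** *For some $k$, we have $r_k\ge q$ and $1/s=1/r_k-\sum_{l\ne k}d_l>0$.*

*Proof.* (a) By (5), $\Theta_\varnothing<1$ and $qR=\sum_k\delta_k^{-1}/(1-\Theta_\varnothing)$. So the numbers
$$\lambda_k=\frac1{\delta_k}\Big(d_k+\frac1{qR}\Big)$$
are positive and have sum $1$. Every $c_k$ equals $1/(qR)$, and Theorem 2 gives $1/s=1/q+1/(qR)$.

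(b) By (5), $\Theta_{J\cup\{k_0\}}\le1\le\Theta_J$. (The first inequality is trivial if $J\cup\{k_0\}=[n]$.) Take
$$\lambda_l=0\ \ (l\in J),\qquad\lambda_l=\frac{d_l}{\delta_l}\ \ (l\notin J\cup\{k_0\}),\qquad\lambda_{k_0}=1-\Theta_{J\cup\{k_0\}}.$$
The corresponding values of $c_l$ are $-d_l$, $0$, and $\delta_{k_0}(1-\Theta_J)=1/\gamma_{k_0,J}-1/q$. None is positive. So $c=0$, and $1/s=1/q+\sum_lc_l$ is as stated.

(c) Take $\lambda_k=1$. Then $c_k=1/r_k-1/q\le0$ and $c_l=-d_l$ for $l\neq k$. Again $c=0$ and $1/s=1/q+\sum_lc_l$. $\blacksquare$

Parts (a), (b) and (c) contain Theorems 2.1, 2.2 and 2.3 of [1], respectively. The first two of those theorems also impose side conditions of the form $d_l\gamma_{k,J\cup\{l\}}\le1$, which we have not needed.

The condition $\gamma_k<q$ in (a) is implicit in [1, Theorem 2.1]. It is used in the last step of the proof there, and it cannot be omitted. For scalar bilinear forms with $q=2$ and $r_k=p_k=3/2$, one has $\gamma_k=3$, and the formula would give $s=12/5$. But the forms $\sum_h b_hx_hy_h$ on $\ell_3\times\ell_3$, with $b\in\ell_3$, force $s\ge3$.

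## 5. Optimality

**Theorem 4.** *Let $2\le q<\infty$, $t\ge p$, $\sigma>0$ and $1/q\le1/r+1/p^*\le1$. Suppose that every separately $(r,p)$-summing $m$-linear map $\ell_{t^*}\times\dots\times\ell_{t^*}\to\ell_q$ is multiple $(s,t)$-summing. Then:*

1. *$1/s\le\sigma$;*
2. *if $t^*\ge q$, then also $1/s\le\sigma/m+(m-1)/(mq)$.*

For $q=2$, the condition on $r$ is exactly $1/p-1/2\le1/r\le1/p$. Moreover, $\sigma>1/2$ forces $m/t^*<1/2$, and so $t^*>2$. Thus Theorem 4 gives the optimality in Theorem 1, in both cases and for every $t\ge p$. I make no optimality claim when $t^*<q$ and $\sigma>1/q$, a range not covered by Bayart's optimality statement either.

We need one linear estimate. Let $\rho$ be as in (4), and let $D_b$ denote multiplication by a sequence $b$. There is a constant $B$ such that
$$\pi_{r,p}(D_b:\ell_{t^*}\to\ell_q)\le B\|b\|_\rho .\tag{6}$$

To see this, put $1/u=1/r+1/p^*$, so that $1\le u\le q$. By Hölder's inequality, $\|D_b:\ell_{t^*}\to\ell_u\|\le\|b\|_\rho$. The inclusion $\ell_u\to\ell_q$ is $(u,1)$-summing. For $u\ge2$, this holds because $\ell_u$ has cotype $u$. For $u\le2$, it follows from the Bennett–Carl theorem [14, 15], which states that $\ell_u\to\ell_2$ is $(u,1)$-summing. By linear inclusion, $\ell_u\to\ell_q$ is $(r,p)$-summing, and (6) follows.

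Bayart also uses the Bennett–Carl theorem. In the case required by Theorem 1 it can be avoided, as shown after the proof.

*Proof of Theorem 4.* The unit vectors of $\ell_{t^*}$ satisfy $w_t(e_1,\dots,e_N)=1$. So a multiple $(s,t)$-summing map $T$ satisfies
$$\sum_{i\in\mathbb N^m}\|T(e_{i_1},\dots,e_{i_m})\|^s<\infty.\tag{7}$$

*The pointwise product.* For $b\in\ell_{1/\sigma}$, consider the usual diagonal map $T(x^1,\dots,x^m)=b\,x^1\cdots x^m$. Fixing $m-1$ variables gives an operator $D_{b'}$, where $b'\in\ell_\rho$ by (4) and Hölder's inequality. By (6), $T$ is separately $(r,p)$-summing. Then (7) gives $b\in\ell_s$. Thus $\ell_{1/\sigma}\subset\ell_s$, which means $1/s\le\sigma$.

*The tensor product.* Suppose that $t^*\ge q$, and put $\tau=\sigma+(m-1)/q$. Let $P_N$ be multiplication by the indicator of $[N]$, and define
$$T_N(x^1,\dots,x^m)=P_Nx^1\otimes\dots\otimes P_Nx^m\in\ell_q(\mathbb N^m)\cong\ell_q .$$
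This vector has norm $\prod_j\|P_Nx^j\|_q$, and $\|P_Nx\|_q\le N^{1/q-1/t^*}\|x\|_{t^*}$. Fix any $m-1$ variables in the unit ball. By (6) and (4), the resulting operator has $(r,p)$-summing norm at most
$$B\,N^{1/\rho}\,N^{(m-1)(1/q-1/t^*)}=B\,N^\tau.$$
Therefore $T=\sum_{l\ge1}l^{-2}2^{-l\tau}T_{2^l}$ converges and is separately $(r,p)$-summing.

All its coefficients are nonnegative, so $\|T(e_{i_1},\dots,e_{i_m})\|\ge l^{-2}2^{-l\tau}$ for $i\in[2^l]^m$. By (7), the numbers $2^{lm/s}\,l^{-2}2^{-l\tau}$ are bounded in $l$. Hence $m/s\le\tau$. $\blacksquare$

*A direct proof of (6) for $q=2$ and $t=p\le2$.* Here $\rho=r$. Put $1/\bar r=1/p-1/2$, so that $p\le r\le\bar r$. Fix $(x_h)$ in $\ell_{p^*}$ with $w_p(x)\le1$, and let $\Phi_v(b)$ be the $\ell_v$-norm of $(\|bx_h\|_2)_h$. We must show $\Phi_r(b)\le\|b\|_r$.

Since $p\le 2$,
$$\Phi_p(b)^p\le\sum_l|b_l|^p\sum_h|x_h(l)|^p\le\|b\|_p^p .$$
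Next, $\|D_b:\ell_{p^*}\to\ell_2\|\le\|b\|_{\bar r}$. In $\ell_2$ we have $\sum\|y_h\|^2=\mathbb E\|\sum\varepsilon_hy_h\|^2\le w_1(y)^2$. By linear inclusion, the identity of $\ell_2$ is therefore $(\bar r,p)$-summing with constant $1$, which is trivial if $\bar r=\infty$. Hence $\Phi_{\bar r}(b)\le\|b\|_{\bar r}$.

Finally, write $1/r=(1-\eta)/p+\eta/\bar r$ with $0\le\eta\le1$, and let $\|b\|_r=1$. Hölder's inequality, first in the coordinates and then in $h$, gives
$$\Phi_r(b)\le\Phi_p\big(|b|^{r/p}\big)^{1-\eta}\,\Phi_{\bar r}\big(|b|^{r/\bar r}\big)^{\eta}\le1.\qquad\blacksquare$$
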